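# Undecidability of Quasirandom Forcing for Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite sets of permutation patterns that force quasirandomness, or equivalently, sets of rank probabilities that characterize the independence of two continuous random variables. We prove that no algorithm recognizes these sets, even when the number of patterns is bounded by a constant. The proof expresses identities between marginal distributions by pattern densities and uses them to encode group actions on an interval. As an application, we show that consistency of rank tests of independence is undecidable.

## 1 Introduction

A large combinatorial object is quasirandom if its small substructures occur with the same frequencies as in a random object. Since the work of Chung, Graham and Wilson [6] on graphs, a recurring problem has been to determine which finite collections of frequencies already guarantee this. Such collections are called *forcing*. Cooper [7] introduced quasirandomness for permutations and recorded Graham's question of whether a finite forcing set exists. The problem has an older statistical form. A sample from a continuous bivariate distribution determines a permutation of ranks, and forcing sets give consistent tests of independence. Hoeffding [12], Yanagimoto [20], and Bergsma and Dassios [2] studied tests of this kind.

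Král' and Pikhurko [15] showed that the permutations of length four form a forcing set, whereas those of length three do not. Later work has sought to determine which sets are forcing. Chan et al. [5] classified the sets of permutations of length four whose total density alone forces quasirandomness. Kurečka [16] proved that every forcing set has at least four elements, and Crudele, Dukes and Noel [8] found one with six. These results concern short patterns or very small sets. We know of no earlier criterion for arbitrary finite sets, and of no earlier lower bound on the complexity of recognizing the forcing ones.

We show that the classification problem has no effective solution. There is a constant $k_0$ such that it is undecidable whether a given set of at most $k_0$ permutations is forcing. In fact the non-forcing sets are not recursively enumerable, so no system of finite, checkable certificates covers all of them. We deduce that consistency of a rank test of independence is undecidable, even for tests known to detect every alternative that has a density.

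The closest earlier undecidability result is that of Hatami and Norin [11] on inequalities between subgraph densities. Their reduction uses freely chosen polynomial expressions in the densities, as does the work on finitely forcible permutons [10]. A forcing set offers no such freedom. Each listed pattern is required, separately, to have its random density. In particular no pattern can be forbidden, and every constraint must hold under independence. We therefore use a single kind of constraint, the identity of two marginal distributions, and arrange that an occurrence of an unwanted pattern propagates independence to the whole distribution.

Several ingredients come from earlier work. We obtain marginal identities from a formula of Lehmann [17]. Two distributions are identical exactly when a sample from their mixture is independent of the bit that selects between them. Hannula et al. [21] use this to express marginal identity by independence, and we use it in the opposite direction. Cycles of monotone cells appear in Murphy and Vatter [19], and auxiliary patterns that pin down an embedding are familiar from hardness proofs for pattern matching [14]. Weighting group elements by word length to obtain a Lipschitz action is a device of Deroin, Kleptsyn and Navas [9].

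## 2 Preliminaries

Let $\pi$ be a permutation of length $n=|\pi|$. A *copy* of $\pi$ is a tuple of points $(x_1,y_1),\dots,(x_n,y_n)$ with $x_1<\dots<x_n$ whose $y$-coordinates are distinct and ordered as $\pi(1),\dots,\pi(n)$. A *planar measure* is a finite Borel measure on $\mathbb R^2$ with bounded support that vanishes on every horizontal and vertical line. The *weight* of $\pi$ in a planar measure $\nu$ is
$$t(\pi,\nu)=\nu^{\otimes n}(\{\text{copies of }\pi\}).$$

A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. The *density* of $\pi$ in a permuton $\mu$ is $d(\pi,\mu)=n!\,t(\pi,\mu)$. For the uniform permuton $\lambda$ it equals $1/n!$. Applying the two marginal distribution functions turns any planar probability measure into a permuton with the same weights.

**Definition 1.** A permuton $\mu$ *fits* a finite set $S$ of permutations if $t(\pi,\mu)=(|\pi|!)^{-2}$ for all $\pi\in S$. The set $S$ is *forcing* if $\lambda$ is the only permuton that fits it.

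This is equivalent to the definition by sequences of permutations [13, 15].

A planar measure $\nu$ is *monotone* if $t(12,\nu)=0$ or $t(21,\nu)=0$. In a sum of $N$ monotone measures, every permutation of positive weight is a union of $N$ monotone subsequences. A *segment* is a uniform measure on a line segment of positive slope. A *cross* is a uniform measure on the two diagonals of a rectangle. All rectangles are axis-parallel.

**Example 2.** The cross of mass one on the unit square gives density $1/2$ to both $12$ and $21$. Hence $\{12,21\}$ is not forcing.

Let $P,Q$ be open rectangles, possibly unbounded, with the same $x$-side and disjoint $y$-sides. We say that $\nu$ satisfies the *marginal identity* $P\approx_x Q$ if
$$\nu(P\cap\{x>u\})\,\nu(Q)=\nu(Q\cap\{x>u\})\,\nu(P)\qquad\text{for all }u. \tag{1}$$
When both masses are positive, this says that $x$ has the same conditional distribution in $P$ and in $Q$. The identity $P\approx_y Q$ is defined by exchanging the coordinates.

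An *interval* of a permutation is a set of points that are consecutive both in position and in value. A permutation is *simple* if each of its intervals has at most one point or consists of all points.

**Proposition 3.** *For all $m,N$ and all sufficiently large $s$, there are $m$ distinct simple permutations of length $s$, none of which is a union of $N$ monotone subsequences.*

*Proof.* There are $(e^{-2}+o(1))\,s!$ simple permutations of length $s$ [1]. A union of $N$ monotone subsequences is determined by their directions and by the subsequence to which each position and each value belongs. So there are at most $2^NN^{2s}$ such unions. ∎

A group is *left-orderable* if it has a linear order invariant under left multiplication. The next fact is known; see Bludov and Glass [3]. Appendix A recalls a short proof.

**Proposition 4.** *There is a finitely presented left-orderable group $G$ with undecidable word problem.*

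We fix such a group, with generators named $1,\dots,k$ and closed under inverses. We also fix a finite set $R$ of nonempty words such that the equations $r=1_G$, for $r\in R$, present $G$ as a monoid.

## 3 Expressiveness of Pattern Densities

We first show that $24$ permutations suffice to impose a marginal identity. We then show that four such identities turn local independence into global independence.

The horizontal and vertical lines through a copy of a permutation $\kappa$ divide the plane into $(|\kappa|+1)^2$ open *cells*. A *rule* consists of a permutation $\kappa$, called its *context*, and two distinct cells $P,Q$ in the same column or row. Its *extensions* are the permutations obtained by adding two points in $P$ and two in $Q$.

There are $24$ extensions. The two pairs can be interleaved in six ways along the common side, and each pair can be increasing or decreasing.

**Lemma 5.** *If a permuton $\mu$ fits the extensions of a rule, then for almost every copy of the context, $\mu$ satisfies the marginal identity between the two cells.*

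*Proof.* Let $X_1,X_2,Y_1,Y_2$ be independent, with continuous distribution functions $F,F,F',F'$. Lehmann's formula [17] states that the probability that both $X_i$ precede both $Y_j$, or both follow them, is
$$\frac13+2\int (F-F')^2\,d\frac{F+F'}2. \tag{2}$$
The integral vanishes only if $F=F'$. Indeed, the two functions then agree on the support of their mixture, and both are constant on each complementary interval.

In eight of the extensions the two pairs are separated in this way along the common side. Subtract one third of the total weight of all extensions from the total weight of these eight. By hypothesis the result is zero. By Fubini's theorem and (2), it is also the integral over all copies of the context of
$$\frac{\mu(P)^2\mu(Q)^2}{2}\int (F-F')^2\,d\frac{F+F'}2,$$
where $F,F'$ are the conditional distribution functions of the common coordinate in $P,Q$. This integrand is taken to be zero if either mass vanishes. It is nonnegative, so it vanishes almost everywhere. ∎

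A *top rule* is a rule whose cells are the two upper corner cells of its context. *Bottom*, *left* and *right rules* are defined likewise, and all four kinds are called *corner rules*. Recall that a set is *perfect* if it is closed and has no isolated points.

**Lemma 6.** *Let $\mu$ fit the extensions of four corner rules, one of each kind. If the support of $\mu$ contains $X\times Y$ for nonempty perfect sets $X,Y$, then $\mu=\lambda$.*

*Proof.* Both sides of (1) depend continuously on the copy of the context, and the set of copies is open. Hence the conclusion of Lemma 5 holds for *every* copy whose points lie in the support of $\mu$.

Fix $a\in X$ and $b<b'$ in $Y$. Every permutation has copies in $X\times Y$ arbitrarily close to $(a,b)$. Passing to the limit in the top rule gives
$$(0,a)\times(b,1)\ \approx_y\ (a,1)\times(b,1).$$
Since the $y$-marginal of $\mu$ is uniform, it follows that
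$$(1-b)\,\mu([0,a]\times[u,1])=(1-u)\,\mu([0,a]\times[b,1])\qquad(b\le u\le1).$$
Thus $u\mapsto\mu([0,a]\times[0,u])$ is affine on $[b,1]$. The bottom rule at $(a,b')$ shows that it is affine on $[0,b']$. These intervals overlap, so
$$\mu([0,a]\times[0,u])=au\qquad(a\in X,\ 0\le u\le 1).$$

Consequently $[a,a']\times[u,u']$ has positive mass whenever $a<a'$ lie in $X$ and $0\le u<u'\le1$. As $X$ is perfect, the support contains $X\times[0,1]$. Repeat the argument for this product with the left and right rules. It gives $\mu([0,u]\times[0,b])=ub$ for all $u,b\in[0,1]$. ∎

## 4 Expressiveness of Box Systems

We next consider an intermediate formalism in which patterns can be forbidden, and show that it encodes the word problem of $G$.

Consider a nonempty finite family of bounded open rectangles with integer corners, called *boxes*. The lines containing their sides are the *edges*. We require that no edge contains both a left side and a right side, or both a lower side and an upper side. A box is *plain* if no edge passes through it.

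A *box pattern* is a permutation with a box assigned to each point, such that some copy has every point in its assigned box. Its weight is the measure of the set of these copies. It is *plain* if it uses only plain boxes.

**Definition 7.** A *box system* $\Gamma$ consists of such a family, finitely many marginal identities between its boxes, and finitely many plain box patterns, called *forbidden*. We write $|\Gamma|$ for the total number of identities and forbidden patterns.

A *model* of $\Gamma$ is a planar measure that satisfies the identities and gives weight zero to the forbidden patterns. An *$(N,\eta)$-witness* for a plain box pattern $\sigma$ is a model $\nu$ such that:

- $\nu$ is a probability measure concentrated on the boxes;
- $\nu$ is a sum of at most $N$ monotone measures;
- every box has mass at least $\eta$, and $t(\sigma,\nu)\ge\eta$.

We now define a system $\Gamma_G$. Put $I_a=(3a,3a+1)$ for $0\le a\le k$. The boxes are $O=I_0\times I_0$ and, for each generator $a$,
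$$L_a=I_0\times I_a,\qquad T_a=I_a\times I_a,\qquad T_a^+=(3a,3a+2)\times I_a,\qquad B_a=I_a\times I_0 .$$
All except the $T_a^+$ are plain. The identities are
$$O\approx_x L_a,\qquad L_a\approx_y T_a^+,\qquad T_a\approx_x B_a,\qquad B_a\approx_y O. \tag{3}$$

For a point of $O$ or $T_a$, call $y$ its *entry* and $x$ its *exit*. For a point of $L_a$ or $B_a$, reverse these names. A word $w=a_n\cdots a_1$ determines the sequence of $4n$ boxes
$$O,\ L_{a_1},\ T_{a_1},\ B_{a_1},\ \dots,\ O,\ L_{a_n},\ T_{a_n},\ B_{a_n}.$$
The exit side of each box is the entry side of the next, cyclically.

An *ascending $w$-cycle* is a tuple $p_1,\dots,p_{4n}$ of points in these boxes such that the exit of each point is less than the entry of its cyclic successor. In a *descending $w$-cycle* all these inequalities are reversed. Cycles with distinct coordinates form finitely many box patterns, which can be listed from $w$.

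The forbidden patterns of $\Gamma_G$ are the pattern $21$ inside each plain box, and all patterns of ascending or descending $r$-cycles for $r\in R$. The following lemma is proved in Appendix B.

**Lemma 8.** *Suppose that $\nu$ satisfies (3), and that each plain box has positive mass and gives weight zero to $21$. Normalize the $y$-coordinate on $I_a$ by its conditional distribution function in $L_a$. Let $f_a\colon[0,1]\to[0,1]$ be the conditional distribution function of this normalized coordinate in $T_a$. For $w=a_n\cdots a_1$, put $f_w=f_{a_n}\circ\dots\circ f_{a_1}$.*

*Then the ascending $w$-cycles have positive measure if and only if $f_w(u)<u$ for some $u$. The descending $w$-cycles have positive measure if and only if $f_w(u)>u$ for some $u$.*

**Theorem 9.** *From a word $w$ one can compute plain box patterns $\sigma_1,\dots,\sigma_j$ and a rational $\eta>0$ with the following properties.*

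1. *If $w=1_G$, then every $\sigma_i$ has weight zero in every model of $\Gamma_G$.*
2. *If $w\ne1_G$, then some $\sigma_i$ has a $(4k+1,\eta)$-witness.*

*Proof.* By appending words $aa^{-1}$, we may assume that every generator occurs in $w$. Let $n$ be the length of $w$, and let $\sigma_1,\dots,\sigma_j$ be the patterns of ascending $w$-cycles.

Suppose that some $\sigma_i$ has positive weight in a model. Then all plain boxes have positive mass, so Lemma 8 applies. It gives $f_r=\mathrm{id}$ for every $r\in R$, and therefore $a\mapsto f_a$ defines an action of $G$. It also gives $f_w\neq\mathrm{id}$. Hence $w\ne1_G$, which proves the first claim.

Now assume $w\ne1_G$. Reversing a left order if necessary, we have $w<1_G$. Put $K=2k$ and let $|g|$ denote word length. Since $\sum_g K^{-|g|}\le2$, the probabilities $\ell(g)$ proportional to $K^{-|g|}$ satisfy
$$\ell(g)\ge K^{-|g|}/2,\qquad K^{-1}\le \ell(ag)/\ell(g)\le K.$$
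Let $J_g$ be the open interval of length $\ell(g)$ with left endpoint $\sum_{g'<g}\ell(g')$. These intervals are disjoint, are ordered as $G$ is, and have full measure in $[0,1]$.

Let $f_a$ be the integral from $0$ of the function equal to $\ell(ag)/\ell(g)$ on $J_g$. It is an increasing homeomorphism of $[0,1]$. By left invariance of the order, it maps $J_g$ affinely onto $J_{ag}$. In particular $f_r=\mathrm{id}$ for $r\in R$.

Identify each $I_a$ with $(0,1)$, and place mass as follows.

- Put mass one uniformly on the increasing diagonal of each of $O,L_a,B_a$.
- Put mass one on the curve $x=f_a(y)$ in $T_a$, with $x$ uniform. Its $y$-marginal has density $f_a'\le K$.
- In $(3a+1,3a+2)\times I_a$, put the increasing coupling of a uniform $x$-marginal with the $y$-marginal of density $K-f_a'$.

Divide by the total mass $Z=1+k(K+2)$. The resulting measure is a sum of $4k+1$ monotone measures and satisfies (3). The maps that Lemma 8 associates with it are the $f_a$ just defined, so it is a model.

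It remains to bound the measure of the ascending $w$-cycles. Following $J_{1_G}$ through the $4n$ boxes gives intervals $U_0=J_{1_G},U_1,\dots,U_{4n}=J_w$, each of length at least $K^{-n}/2$. Divide each into $4n$ equal parts, and require the exit of $p_i$ to lie in the $i$th part of $U_i$. Its entry then lies in the $i$th part of $U_{i-1}$. Since $J_w$ lies to the left of $J_{1_G}$, the points form an ascending cycle.

These tuples have measure at least $\beta=(8nZK^n)^{-4n}$. A copy of a pattern can be relabelled in at most $(4n)!$ ways. Hence some $\sigma_i$ has weight at least $\eta=\beta/(j\,(4n)!)$. Every box has mass at least $1/Z\ge\eta$. ∎

## 5 Translation of Box Systems to Sets of Permutations

**Theorem 10.** *Given a box system $\Gamma$, a plain box pattern $\sigma$, an integer $N$ and a rational $0<\eta\le1$, one can compute a set $S$ of at most $24(|\Gamma|+5)+1$ permutations with the following properties.*

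1. *If $\sigma$ has weight zero in every model of $\Gamma$, then $S$ is forcing.*
2. *If $\sigma$ has an $(N,\eta)$-witness, then $S$ is not forcing.*

We define $S$ in Sect. 5.1 and prove the two properties in Sects. 5.2 and 5.3.

### 5.1 The Set of Permutations

Choose intervals $J<J'$ with integer endpoints and disjoint closures, lying beyond all coordinates used by $\Gamma$. Add the boxes $A=J\times J$ and $V=J'\times J$ and the identity $A\approx_yV$. Call the resulting system $\Gamma^+$. Let $\sigma^+$ consist of $\sigma$, a point in $A$, and a higher point in $V$.

Fix the following points, called *markers*, with pairwise distinct $x$-coordinates and pairwise distinct $y$-coordinates:

- on each vertical edge, a point below all boxes;
- on each horizontal edge, a point to the left of all boxes;
- for each identity and each forbidden pattern of $\Gamma^+$, a *tag* above and to the left of all boxes.

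Every marker of the last two kinds lies northwest of every marker of the first kind. Let $m$ be the number of markers, and note that $m>7$.

Choose $m+4$ distinct simple permutations of a common length $s$, called *anchors*. Their choice is specified in Sect. 5.3. Four anchors serve as the contexts of four corner rules, one of each kind. The others are assigned to the markers, one to each.

Let $\psi$ be a box pattern. Let $M$ be a set of markers that includes those of all sides of the boxes used by $\psi$, and none whose edge passes through one of these boxes. Then the order of the points of $\psi$ relative to $M$ is determined. We write $[M,\psi]$ for the permutation formed by a copy of $\psi$ together with a sufficiently small copy of each anchor of $M$, placed at its marker.

The set $S$ consists of the *seed* $[M_0,\sigma^+]$, where $M_0$ is the set of all markers, and the extensions of the following rules.

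- **Corner rules.** These are the four rules just chosen.
- **Identity rules.** For an identity between $P$ and $Q$ in $\Gamma^+$, let $M$ consist of its tag and the markers of the six edges of $P,Q$. The context is $[M,\emptyset]$, and the cells are those corresponding to $P,Q$.
- **Alarm rules.** For a forbidden pattern $\varphi$, let $M$ consist of its tag and all edge markers. Let $\varphi^+$ be $\varphi$ with an additional point $v\in V$. The context is $[M,\varphi^+]$, and the cells are the parts of $A$ below and above $v$.

There are $|\Gamma|+5$ rules, which gives the bound on $|S|$.

### 5.2 Systems without a Model Containing the Pattern

Assume that $\sigma$ has weight zero in every model of $\Gamma$, and let $\mu$ fit $S$.

A copy $C$ of $[M_0,\emptyset]$ determines a position for each edge. An edge containing left sides passes through the rightmost point of its anchor, and one containing right sides passes through the leftmost point. Likewise, edges containing lower and upper sides pass through the highest and lowest points, respectively.

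These lines have the same order as the original edges. Increasing homeomorphisms of the two axes therefore carry them to the original edges. Let $\mu_C$ be the image of $\mu$ under such maps. The weights of box patterns and the truth of the identities do not depend on the choice of maps.

By Lemma 5 and Fubini's theorem, almost every $C$ has two properties.

(a) The measure $\mu_C$ satisfies all identities of $\Gamma^+$.

(b) If some forbidden pattern has positive weight in $\mu_C$, then for $\mu_C$-almost every $v\in V$, the parts of $A$ below and above $v$ satisfy $\approx_x$.

The weight of the seed is the integral of $t(\sigma^+,\mu_C)$ over all $C$, and it is positive. So we may choose $C$ satisfying (a), (b) and $t(\sigma^+,\mu_C)>0$. Then $t(\sigma,\mu_C)>0$, and $\mu_C$ cannot be a model of $\Gamma$. In view of (a), some forbidden pattern has positive weight. Hence the conclusion of (b) holds.

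Both $A$ and $V$ have positive mass. Let $F_1,F_2$ be the conditional distribution functions of $x,y$ in $A$. Since $A\approx_yV$, property (b) gives
$$\mu_C(x\le a,\ y\le u\mid A)=F_1(a)F_2(u)\qquad\text{for all }a,$$
for $dF_2$-almost every $u$. Both sides are continuous in $u$ and constant on each interval outside the support of $dF_2$. The equation therefore holds for all $u$.

Thus $\mu$ restricts to a nonzero product measure on a rectangle. Its factors have no atoms, so their supports are perfect. Lemma 6 gives $\mu=\lambda$, which proves the first property.

### 5.3 Systems with a Witness

Let $\nu$ be an $(N,\eta)$-witness for $\sigma$. We build a measure from small pieces. One piece contains $\nu$ and supplies the seed. The others bring the extensions of each rule to their required weights.

A *gadget* is specified by a set $M$ of markers, a planar measure on the boxes called its *content*, and a number $\theta\ge0$. Cut the plane along the horizontal and vertical lines through each marker of $M$, and insert an empty strip at each cut. Where the two strips of a marker cross, place a *blow-up* of its anchor. This consists of $s$ segments of mass $\theta$, with disjoint projections on both axes, arranged as the points of the anchor.

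We use $q$ gadgets of the following four types; the number $q$ depends only on $\Gamma$. Put $c=1/(2q)$. Let $\nu_*$ be $c/3$ times the sum of $\nu$ and segments of mass one on the increasing diagonals of $A$ and $V$. It is a model of $\Gamma^+$ of mass $c$.

**The main gadget.** It has all $m$ markers and content $\nu_*$. Its *coefficient* is $t(\sigma^+,\nu_*)$.

**Identity gadgets.** For each identity $P\approx_xQ$ take four gadgets, with the seven markers of its rule. Their contents are obtained from $\nu_*|_P+\nu_*|_Q$ by either keeping each summand or reflecting it in the horizontal midline of its box. For $\approx_y$, use the vertical midlines.

The reflections preserve the interleaving of the four added points and reverse the directions of the two pairs independently. Since $\nu_*$ satisfies the identity, the six interleavings are equally likely. Consequently each of the $24$ patterns of added points has total weight
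$$\nu_*(P)^2\nu_*(Q)^2/24 \tag{4}$$
in the four contents together. This is the coefficient of each of the four gadgets.

**Alarm gadgets.** For each forbidden $\varphi$ take one gadget, with the markers of its rule. Its content consists of:

- a short segment around each point of a copy of $\varphi$, within its box and with disjoint projections;
- a segment in $V$ whose heights lie in the middle third of $J$;
- crosses on the lower and upper thirds of $A$.

Give these pieces equal masses with sum $c$. The crosses have the same $x$-marginal and are invariant under reflection. Hence the $24$ box patterns extending $\varphi^+$ in the rule have a common positive weight. This is the coefficient.

**Corner gadgets.** For the top rule take a blow-up of its anchor, with segments of mass $\theta$, and two crosses of mass $c/2$. The crosses have the same $y$-side and lie northwest and northeast of the blow-up. By reflection symmetry, each of the $24$ patterns with two points in each cross has weight $(c/2)^4/96$. This is the coefficient. The other three corner gadgets are analogous.

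Place the gadgets of the first three types, called *central*, along an increasing diagonal, followed by one additional segment. Place the top gadget above everything else, and the bottom, left and right gadgets correspondingly. All these pieces are to occupy disjoint intervals on both axes. For example, the left, top, central, bottom and right parts can be arranged as the permutation $25314$. Call the resulting measure $\mu$.

**Choice of the anchors.** From $\Gamma,\sigma,N,\eta$ alone we can compute a rational $h>0$ such that all coefficients lie in $[h,1]$. We can also compute $N_1$ such that every content is a sum of at most $N_1$ monotone measures. Neither number depends on $s$.

Choose $s$ and the anchors so that no anchor is a union of $N_1+m+5$ monotone subsequences, and
$$\frac{e^2h^{-1/s}}{s}<c,\qquad h^{-7}\Big(\frac{e}{sm}\Big)^{14s}<\big((7s+4)!\big)^{-2}. \tag{5}$$
This is possible for all large $s$, by Proposition 3, Stirling's formula and $m>7$. Such a choice can be found by search, without knowing whether a witness exists. Thus $S$ is computable.

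The next lemma says that the anchors admit no unintended copies. Its proof is in Appendix C.

**Lemma 11.** *Let $[M,\psi]$ be the seed or an extension of an identity or alarm rule. Then*
$$t([M,\psi],\mu)=\sum_g\theta_g^{\,s|M|}\,t(\psi,\nu_g),$$
*where $g$ ranges over the central gadgets whose markers include $M$, and $\nu_g$ and $\theta_g$ are the content and segment mass of $g$. Every extension of a corner rule has weight $\theta_g^s(c/2)^4/96$, where $g$ is the corresponding corner gadget.*

**Choice of the masses.** Suppose that a gadget $g$ has $b$ anchors and coefficient $h_g$. Let $sb+l$ be the length of its associated permutations, namely the seed for the main gadget and the extensions of its rule otherwise. Define $\bar\theta_g$ by
$$\bar\theta_g^{\,sb}\,h_g=\big((sb+l)!\big)^{-2}. \tag{6}$$
Since $(sb)!\ge(sb/e)^{sb}$, we have
$$\bar\theta_g\le h^{-1/s}\Big(\frac e{sb}\Big)^2. \tag{7}$$

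Write $\theta_0$ for this value in the main gadget. Set $\theta_g=\bar\theta_g$, except in the unreflected gadget of each identity. There, set
$$\theta_g^{7s}=\bar\theta_g^{\,7s}-\theta_0^{7s}. \tag{8}$$
The right side is positive: (7) and (5) give $\theta_0^{7s}<((7s+4)!)^{-2}$, which is at most $\bar\theta_g^{\,7s}$ by (6).

We now check every member of $S$ using Lemma 11.

- The seed receives weight only from the main gadget, since no other gadget has all markers. Its weight is correct by (6).
- An extension of an identity rule receives weight from the main gadget and the four gadgets of that identity. The contribution of the main gadget is exactly the amount removed in (8). The total is correct by (4) and (6).
- An extension of an alarm rule receives no weight from the main gadget, because $t(\varphi,\nu_*)=0$. The only other gadget with its tag gives the correct weight by (6).
- An extension of a corner rule has the correct weight by (6).

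By (7) and (5), the blow-ups in each gadget have total mass less than $c$. Each content has mass at most $c$, so the gadgets have total mass less than $2qc=1$. Give the remaining mass to the additional segment.

The permuton obtained from $\mu$ now fits $S$. Since $\mu$ is a finite sum of monotone measures, some permutation has weight zero in it. This permuton is therefore not $\lambda$, and the proof of Theorem 10 is complete. ∎

## 6 Forcing Sets and Tests of Independence

Our main result follows by composing the two reductions.

**Theorem 12.** *There is a constant $k_0$ such that it is undecidable whether a given set of at most $k_0$ permutations is forcing. Moreover, the non-forcing sets of at most $k_0$ permutations are not recursively enumerable.*

*Proof.* Put $k_0=24(|\Gamma_G|+5)+1$. Given a word $w$, compute $\sigma_1,\dots,\sigma_j$ and $\eta$ by Theorem 9. Apply Theorem 10 to each $(\Gamma_G,\sigma_i,4k+1,\eta)$ to obtain $S_1,\dots,S_j$. If $w=1_G$, all these sets are forcing. Otherwise at least one is not.

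An enumeration of the non-forcing sets would thus enumerate the words that differ from $1_G$. The words equal to $1_G$ are enumerable because $G$ is finitely presented. The word problem would then be decidable, a contradiction. ∎

A *rank functional* is a finite rational linear combination $\rho(\mu)=\sum_\pi c_\pi d(\pi,\mu)$. It is the expectation of a statistic depending only on the ranks in a bivariate sample. Suppose that $\rho\ge0$ and $\rho(\lambda)=0$. We call $\rho$ *consistent* if $\rho(\mu)>0$ for all permutons $\mu\ne\lambda$, that is, if it detects every dependent pair of continuous random variables.

Hoeffding's functional detects all absolutely continuous alternatives but is not consistent in this sense [12, 20]. The functional of Blum, Kiefer and Rosenblatt [4] is consistent. In general, no algorithm can tell these two situations apart.

**Corollary 13.** *Consistency is undecidable for nonnegative rank functionals that vanish at $\lambda$ and are positive at every other absolutely continuous permuton.*

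*Proof.* For a set $S$ produced by Theorem 10, put
$$\rho_S(\mu)=\sum_{\pi\in S}\big(d(\pi,\mu)-1/|\pi|!\big)^2.$$
A product of two densities is the probability of an event concerning two disjoint samples. Conditioning on the pattern of their union expresses it as a computable rational combination of densities. Hence $\rho_S$ is a rank functional, and it is consistent exactly when $S$ is forcing.

Every planar set of positive Lebesgue measure contains a product of two nonempty perfect sets [22]. This applies to the support of an absolutely continuous permuton. By Lemma 6, such a permuton fits $S$ only if it is $\lambda$. The proof of Theorem 12 now gives the claim. ∎

## 7 Conclusions and further directions

The forcing sets of permutations have no decidable characterization, and bounding their cardinality by a sufficiently large constant does not help. Table 1 places this result among earlier ones.

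| Sets of permutations | Forcing |
|---|---|
| At most three elements | Never [16] |
| All permutations of length three | No [15] |
| All permutations of length four | Yes [15, 20] |
| Six elements | Possible [8] |
| At most $k_0$ elements | Undecidable (Theorem 12) |

**Table 1.** Forcing quasirandomness by finitely many patterns.

We have not tried to make $k_0$ small, and the least possible value remains to be found. Our seed is longer than the other permutations, so the proof does not cover sets whose members all have the same length. Nor does it cover the $\Sigma$-forcing sets of [5], for which only the sum of the densities is prescribed. Finally, our counterexamples are singular measures. It remains open here whether forcing is decidable when only absolutely continuous permutons are admitted.

## A Proof of Proposition 4

By the Novikov–Boone theorem, there is a finitely presented group $Q=F/\langle\!\langle r_1,\dots,r_l\rangle\!\rangle$ with undecidable word problem, where $F$ is free of finite rank. Following Mihailova [18], let
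$$H=\{(u,v)\in F\times F: u=v\text{ in }Q\}.$$
This subgroup is generated by the pairs $(x,x)$, for $x$ in a basis of $F$, and the pairs $(r_i,1)$. Membership in $H$ is undecidable.

Let $G$ be obtained from $F\times F$ by adding a generator $z$ that commutes with these finitely many generators of $H$. Then $G$ is finitely presented. It is the semidirect product of $F\times F$ with the free group on the left cosets of $H$, where the basis element $gH$ corresponds to $gzg^{-1}$.

Hence $gzg^{-1}=z$ if and only if $g\in H$, so the word problem of $G$ is undecidable. Free groups are left-orderable, and left-orderability is preserved by extensions. Thus $G$ is left-orderable. ∎

## B Proof of Lemma 8

Normalize both coordinates on $I_0$ by their conditional distribution functions in $O$. On $I_a$, normalize $y$ by its conditional distribution function in $L_a$, and $x$ by its conditional distribution function in $B_a$.

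By (3), the normalized exit of a random point of any plain box is uniform on $[0,1]$. So is the normalized entry, except possibly in $T_a$. There its law is bounded by a multiple of the uniform law, because $T_a\subseteq T_a^+$ and $L_a\approx_yT_a^+$. Thus $f_a$ is continuous and nondecreasing, and it fixes $0$ and $1$. All normalized coordinates have continuous laws. Normalization therefore almost surely preserves strict comparisons between independent points.

Since $21$ has weight zero inside a plain box, almost every point of that box has no mass of the box to its northwest or southeast. The two conditional marginal distribution functions consequently take the same value at that point. In normalized coordinates this says that, almost surely,
$$\mathrm{exit}(p)=f(\mathrm{entry}(p)),$$
where $f=f_a$ in $T_a$ and $f=\mathrm{id}$ in the other plain boxes. Let $g_1,\dots,g_{4n}$ be these maps along the sequence of boxes of $w$. Their composition is $f_w$.

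Suppose that the ascending cycles have positive measure. For almost every such cycle, monotonicity gives
$$f_w(\mathrm{entry}(p_1))\le\mathrm{exit}(p_{4n})<\mathrm{entry}(p_1).$$

Conversely, suppose that $f_w(u)<u$. Define $u_0=u$ and $u_i=g_i(u_{i-1})+\delta$. For $\delta=0$ all these numbers are less than $1$, since each $g_i$ fixes $1$ and $u_{4n}<u$. By continuity, for some $\delta>0$ they remain less than $1$ and still satisfy $u_{4n}<u_0$.

With positive probability, $g_i(u_{i-1})<\mathrm{exit}(p_i)<u_i$ for every $i$. Monotonicity then gives $\mathrm{entry}(p_i)>u_{i-1}$, so the points form an ascending cycle. The descending case is symmetric, using that each $g_i$ fixes $0$. ∎

## C Proof of Lemma 11

Call a part of $\mu$ a *block* if it lies in a rectangle whose horizontal and vertical strips carry no other mass. Each gadget, each blow-up and each segment of a blow-up is a block, and so is the additional segment. The points of a copy that lie in one block form an interval of the permutation. Hence a block contains either at most one point or all points of a copy of an anchor. Null sets of copies are ignored throughout.

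Consider a copy of an anchor $\alpha$. It cannot lie in the additional segment, since $\alpha$ is not monotone. If every gadget contained at most one of its points, then $\alpha$ would be the union of an increasing sequence and at most four points. This is excluded, so the copy lies in one gadget.

If every blow-up in that gadget contained at most one of its points, then $\alpha$ would be a union of $N_1+m$ monotone subsequences. This is also excluded, so the copy lies in one blow-up. It cannot lie in a single segment, and therefore it has exactly one point in each of the $s$ segments. As the anchors are distinct, this is a blow-up of $\alpha$ itself. The copies in it have total weight $\theta_g^s$, where $g$ is the gadget.

Now consider a copy of $[M,\psi]$. Each of its anchors lies in a blow-up of that anchor in a central gadget. The set $M$ contains markers of vertical edges as well as other markers, and each of the latter is northwest of each of the former. Points of distinct central gadgets are never in this relative position. So all the anchors lie in one gadget $g$, whose markers include $M$. These choices have total weight $\theta_g^{s|M|}$.

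The remaining points must lie in the cells that correspond to their boxes. Each such cell lies within the rectangle of $g$ and carries exactly the content of its box. It carries no mass from the blow-ups, because all markers lie below or to the left of all boxes. These points contribute the factor $t(\psi,\nu_g)$, which proves the formula.

Finally, the context of the top rule can only be copied in the top gadget. Above such a copy lie only the two crosses and part of the highest segment of the blow-up. Since the anchor is simple, this segment is neither the leftmost nor the rightmost. The two upper corner cells therefore carry exactly the two crosses, and every extension has weight $\theta_g^s(c/2)^4/96$. The other corner rules are treated in the same way. ∎
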